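# Coarse model geometries of finitely generated groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margolis characterised the finitely generated groups that are uniform lattices in a locally compact group with non-compact identity component. We extend this characterisation, for all finitely generated groups, from isometric actions to quasi-actions. We also show that a space is discretisable if and only if every locally compact group quasi-isometric to it has compact identity component. We then prove that a group quasi-isometric to $N\times H$ satisfies Margolis's condition whenever $N$ is infinite nilpotent and $H$ has non-zero reduced $\ell^p$-cohomology in some degree. This applies to the fundamental group $H$ of any finite aspherical complex of non-zero Euler characteristic.

## 1. Introduction

A geometric action of a finitely generated group on a proper metric space exhibits that group, modulo a finite kernel, as a uniform lattice in a locally compact group. Margolis determined when the ambient group can have non-compact identity component.

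**Theorem** (Margolis [16]). *For a finitely generated group $\Gamma$, the following are equivalent:*

1. *$\Gamma$ has a model geometry that is not dominated by a locally finite graph.*
2. *$\Gamma$ maps with finite kernel onto a uniform lattice in a locally compact group with non-compact identity component.*
3. *$\Gamma$ has an infinite commensurated subgroup that is either free abelian of finite rank, or uniformly commensurated and virtually isomorphic to a uniform lattice in a connected centre-free semisimple Lie group without compact factors.*

We say that such a group has *continuous symmetry*.

Quasi-isometries produce quasi-actions rather than actions. Following [15], a cobounded quasi-action is *discretisable* if it is quasi-conjugate to an action on a locally finite graph. A space is *discretisable* if all cobounded quasi-actions on it are. Groups with continuous symmetry are not discretisable, and Margolis notes in [16] that he knows no other examples. This suggests the following.

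**Problem 1.** Does every non-discretisable finitely generated group have continuous symmetry? In particular, is continuous symmetry a quasi-isometry invariant?

We do not solve Problem 1 in full. We solve it for quasi-actions that contain the action of the group on itself, reduce the general case to a question about locally compact groups, and prove the invariance for a large class of products.

Throughout, a *graph* is connected, has bounded valence, and is identified with its vertex set.

**Theorem A.** *A graph $X$ admitting a cobounded quasi-action is quasi-isometric to a compactly generated locally compact group. It is discretisable if and only if every such group has compact identity component.*

Cobounded quasi-actions need not have topological completions [15]. Theorem A shows that this failure produces neither new quasi-isometry types nor new non-discretisable spaces.

**Definition.** A *coarse model geometry* of a finitely generated group $\Gamma$ is a quasi-action of a group $G$ on a graph, together with a homomorphism $\iota:\Gamma\to G$ through which $\Gamma$ quasi-acts properly and coboundedly.

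**Theorem B.** *A finitely generated group has continuous symmetry if and only if it has a coarse model geometry that is not discretisable.*

What remains of Problem 1 is therefore to relate a quasi-action on $\Gamma$ to the action of $\Gamma$ on itself. Our tool for this is $\ell^p$-cohomology. Call an infinite vertex-transitive graph, or an infinite finitely generated group, *essential* if its reduced $\ell^p$-cohomology is non-zero in some degree for some $1<p<\infty$. Section 5 gives the precise definition.

**Example 2.** The following infinite finitely generated groups are essential.

- Groups with a non-zero $\ell^2$-Betti number (see [19]). These include $\operatorname{Out}(F_n)$ for $n\ge2$ [7], and fundamental groups of finite aspherical complexes of non-zero Euler characteristic.
- Non-elementary hyperbolic groups [1].
- Uniform lattices in non-compact semisimple real Lie groups with finite centre [2].

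**Theorem C.** *Let $N,N'$ be finitely generated nilpotent groups and let $H,H'$ be essential vertex-transitive graphs. For all $K,A$ there is a $D$ such that every $(K,A)$-quasi-isometry $N\times H\to N'\times H'$ maps each fibre $N\times\{h\}$ into the $D$-neighbourhood of a fibre $N'\times\{h'\}$.*

*Consequently, $N\times H$ and $N'\times H'$ are quasi-isometric if and only if $N$ is quasi-isometric to $N'$ and $H$ is quasi-isometric to $H'$.*

No curvature, dimension or finiteness assumption is made on $H$. Some hypothesis is needed, as the case $N=H=\mathbb Z$ shows.

**Theorem D.** *Let $N$ be an infinite finitely generated nilpotent group and $H$ an essential vertex-transitive graph. Every finitely generated group $\Gamma$ quasi-isometric to $N\times H$ has an infinite finitely generated nilpotent commensurated subgroup $P$, and has continuous symmetry.*

*If $H$ is discretisable, then $P$ can be chosen quasi-isometric to $N$, with quotient space $\Gamma/P$ quasi-isometric to $H$.*

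One cannot ask for $P$ to be normal, because of the Leary–Minasyan groups quasi-isometric to $\mathbb Z^2\times F_2$ [13].

A central extension with bounded class is quasi-isometric to the corresponding product [8]. Theorem D and Example 2 therefore give the following.

**Corollary E.** *Let $B$ be a finite aspherical complex with $\chi(B)\neq0$, and let $E$ be a central extension of $\pi_1(B)$ by $\mathbb Z^n$, $n\geq1$, with bounded class. Every finitely generated group quasi-isometric to $E$ has an infinite commensurated free abelian subgroup of finite rank.*

(If $\pi_1(B)$ is trivial, this is a consequence of Gromov's polynomial growth theorem.)

### Connection to earlier work

Kapovich, Kleiner and Leeb [11] proved that quasi-isometries preserve product structures, under assumptions on the asymptotic cones of the factors. Groups quasi-isometric to $N\times H$ were described in three settings:

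- by Kleiner and Leeb [12], when $H$ is a symmetric space;
- by Margolis [15], when $N$ is abelian and $H$ is hyperbolic;
- by Oh [17], when $H$ is a non-uniform rank one lattice.

In their respective settings, these papers obtain finer algebraic information than Theorem D. Further evidence for Problem 1 comes from the recent quasi-isometric rigidity theorem for polycyclic groups [18].

Theorems A and B rest on Hrushovski's theorem on approximate subgroups [10], of which Theorem A is a fairly direct consequence. Links between quasi-actions and approximate groups are developed in [4]. The proof of Theorem C is a localised form of Gromov's observation that an infinite centre kills reduced $\ell^p$-cohomology [9, §8].

### Outline of article and discussion of proofs

Section 2 collects facts about quasi-actions and states Hrushovski's theorem. Section 3 uses the Breuillard–Green–Tao theorem to pass from subsets with small doubling to commensurated nilpotent subgroups. Theorems A and B are proved in Section 4.

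Section 5 contains the main geometric estimate: a quasi-isometry of $N\times H$ that moves the $H$-coordinate a finite distance $D$ moves it only a uniformly bounded distance. Each slice of such a map preserves the pairing between an $\ell^p$-cocycle and an $\ell^q$-cycle. We average the slices over a ball in $N$ of radius comparable to $D$. Polynomial growth makes the average bounded on $\ell^p$, independently of $D$, and this is incompatible with $D$ being large. Theorems C and D are deduced in Section 6.

## 2. Quasi-actions and approximate subgroups

A *quasi-action* of $G$ on $X$ assigns to each $g\in G$ a $(K,A)$-quasi-isometry $x\mapsto g\cdot x$, with $K$ and $A$ independent of $g$. We require that $g\cdot(h\cdot x)$ is within $A$ of $gh\cdot x$, and that $1\cdot x$ is within $A$ of $x$.

Fix a cobounded quasi-action on a graph $X$ and a vertex $x_0$. A subset $B\subseteq G$ is *bounded* if $B\cdot x_0$ is bounded.

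Two subsets of a group are *commensurable* if each is covered by finitely many left translates, and by finitely many right translates, of the other. An *approximate subgroup* is a symmetric subset $U\ni1$ such that $U^2$ is covered by finitely many left translates of $U$.

**Lemma 2.1.** *Products and inverses of bounded sets are bounded. There is a bounded approximate subgroup $U$, commensurated by $G$, such that every bounded set is covered by finitely many left translates of $U$.*

*Proof.* The quantities $d(g\cdot x_0,h\cdot x_0)$ and $d(x_0,g^{-1}h\cdot x_0)$ are bounded by affine functions of one another, uniformly in $g$ and $h$. This gives the first assertion.

It also gives a symmetric bounded set $U\ni 1$ that contains $g^{-1}h$ whenever $g\cdot x_0=h\cdot x_0$. Balls in $X$ are finite, so every bounded set is covered by finitely many left translates of $U$. Taking inverses gives the same for right translates. Now apply this to $U^2$ and to the conjugates of $U$. ∎

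A *coarse stabiliser* is a bounded subgroup such that every bounded set lies in finitely many of its left cosets. A *topological completion* is a homomorphism $\rho:G\to M$ to a locally compact group, with dense image, such that $B$ is bounded exactly when $\rho(B)$ is relatively compact.

**Proposition 2.2** ([15]). *A cobounded quasi-action on $X$ is discretisable if and only if it has a coarse stabiliser $\Sigma$. In that case $\Sigma$ is commensurated and the quotient space $G/\Sigma$ is quasi-isometric to $X$. If a topological completion $M$ exists, the quasi-action is discretisable if and only if $M^\circ$ is compact.*

We use Hrushovski's theorem in the form stated by Machado.

**Theorem 2.3** ([10]; [14, §2, quasi-model theorem]). *Let $U$ be an approximate subgroup of a group $G$ that commensurates it. There exist:*

- *a finite index subgroup $G_0\le G$ and a locally compact group $L$;*
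- *a closed normal subgroup $V\cong\mathbb R^n$ of $L$, with $n\ge0$, on which $L$ acts by Euclidean isometries;*
- *a closed ball $Q\subseteq V$ centred at the identity, and a map $f:G_0\to L$;*

*such that:*

1. *$f(gh)\in Qf(g)f(h)$ for all $g,h\in G_0$;*
2. *$f^{-1}(WQ)$ is commensurable with $U$ for every relatively compact identity neighbourhood $W\subseteq L$;*
3. *$L=f(G_0)C$ for some compact set $C$.*

Write $V_R$ for the closed ball of radius $R$ in $V$. It is symmetric and invariant under conjugation by $L$. Applying (1) to the product $g\cdot g^{-1}h$ gives

$$f(g^{-1}h)\in Qf(g)^{-1}f(h). \tag{2.1}$$

**Lemma 2.4.** *Apply Theorem 2.3 to the set $U$ of Lemma 2.1. A subset $B\subseteq G_0$ is bounded if and only if $f(B)$ is relatively compact.*

*Proof.* If $f(B)$ is relatively compact, then (2) shows that $B$ is covered by finitely many translates of $U$, so it is bounded.

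Conversely, suppose $B$ is bounded. Then $B\subseteq Ff^{-1}(WQ)$ for some finite set $F$, which we may take inside $G_0$. By (1), $f(B)\subseteq Qf(F)WQ$. ∎

## 3. Commensurated nilpotent subgroups

Let $\Gamma$ be a finitely generated group with a left-invariant word metric. A subset $P$ *absorbs* a subset $\Lambda$ if $\Lambda\subseteq PF$ for some finite set $F$. Equivalently, $\Lambda$ lies in a bounded neighbourhood of $P$.

**Theorem 3.1** ([3, Corollary 1.7]). *For every $C$ there is an $m$ with the following property. Any non-empty finite subset $Y$ of a group with $|YY|\le C|Y|$ is covered by $m$ cosets of a finite-by-nilpotent subgroup.*

By applying this to $Y^{-1}$ if necessary, we may use right cosets.

**Lemma 3.2.** *Suppose $\Lambda\subseteq\Gamma$ is coarsely connected and is an increasing union of finite sets $Y_i$ with $|Y_iY_i|\le C|Y_i|$. Then $\Lambda$ is absorbed by a finitely generated torsion-free nilpotent subgroup.*

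*Proof.* Choose finite-by-nilpotent subgroups $P_i$ such that $Y_i$ meets at most $m$ right cosets of $P_i$. Fix a non-principal ultrafilter. Let $P_\infty$ be the subgroup of elements that lie in $P_i$ for almost all $i$.

Among any $m+1$ elements of $\Lambda$, there is a pair $x,y$ with $xy^{-1}\in P_i$ for almost all $i$. Hence $\Lambda\subseteq P_\infty F$ for some finite set $F$.

Write each $\lambda\in\Lambda$ as $p_\lambda a_\lambda$ with $p_\lambda\in P_\infty$ and $a_\lambda\in F$. Suppose $\Lambda$ is $r$-connected, and let $B_r$ be the ball of radius $r$ about the identity. If $d(\lambda,\lambda')\le r$, then $p_\lambda^{-1}p_{\lambda'}$ lies in the finite set $T=P_\infty\cap FB_rF^{-1}$. So all the $p_\lambda$ lie in the subgroup generated by $T$ and any one of them.

This finitely generated subgroup absorbs $\Lambda$. It lies in some $P_i$, so it is finite-by-nilpotent. It therefore has a torsion-free nilpotent subgroup of finite index, which also absorbs $\Lambda$. ∎

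**Lemma 3.3.** *Let $\mathcal L$ be a family of subsets of $\Gamma$, at least one of which is infinite. Assume that:*

1. *every conjugate of a member of $\mathcal L$ is absorbed by a member of $\mathcal L$;*
2. *some finitely generated torsion-free nilpotent subgroup absorbs every member of $\mathcal L$.*

*Then the subgroup $P$ in (2) can be chosen to be commensurated. Its centre is then an infinite commensurated free abelian subgroup of finite rank.*

*Proof.* Let $\mathcal P$ be the set of subgroups satisfying (2).

The set $\mathcal P$ is closed under conjugation. Indeed, if $\gamma^{-1}\Lambda\gamma\subseteq PF$, then $\Lambda\subseteq(\gamma P\gamma^{-1})(\gamma F\gamma^{-1})$.

It is also closed under finite intersections, since $Pa\cap P'b$ is either empty or a right coset of $P\cap P'$.

Choose $P\in\mathcal P$ of least Hirsch length. For each $\gamma$, the group $P\cap\gamma P\gamma^{-1}$ has the same Hirsch length as $P$. It therefore has finite index in both $P$ and $\gamma P\gamma^{-1}$, so $P$ is commensurated. It is infinite because it absorbs an infinite set.

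Roots are unique in a torsion-free nilpotent group. Hence every finite index subgroup $P'\le P$ satisfies $Z(P')=Z(P)\cap P'$. It follows that $Z(P)$ is commensurated too. ∎

## 4. The structure of cobounded quasi-actions

*Proof of Theorem A.* Let $G$ quasi-act coboundedly on $X$, and take $G_0,L,V,f$ as in Lemma 2.4. The set $G_0\cdot x_0$ is coarsely dense in $X$.

By (2.1) and Lemma 2.4, the distances $d(g\cdot x_0,h\cdot x_0)$ are bounded over a set of pairs in $G_0$ exactly when the elements $f(g)^{-1}f(h)$ lie in a compact set. Together with Theorem 2.3(3), this shows that $g\cdot x_0\mapsto f(g)$ defines a coarse equivalence $X\to L$. As $X$ is a connected graph, $L$ is compactly generated and this coarse equivalence is a quasi-isometry [5, Chapters 3 and 4].

Suppose $L^\circ$ is compact. Then $V$ is trivial, so $f$ is a homomorphism. By van Dantzig's theorem, $L$ has a compact open subgroup. Its preimage under $f$ is a subgroup commensurable with $U$, hence a coarse stabiliser, and the quasi-action is discretisable. So if $X$ is not discretisable, it is quasi-isometric to a locally compact group with non-compact identity component.

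Conversely, let $M$ be a compactly generated locally compact group quasi-isometric to $X$, with $M^\circ$ non-compact. Left multiplication induces a cobounded quasi-action of $M$ on $X$. The identity map of $M$ is a topological completion of it. By Proposition 2.2, it is not discretisable. ∎

*Proof of Theorem B.* Suppose $\Gamma$ has continuous symmetry. Then it maps with finite kernel onto a uniform lattice in a group $M$ with $M^\circ$ non-compact. As above, the induced quasi-action of $M$ on a Cayley graph of $\Gamma$ is not discretisable. It is a coarse model geometry of $\Gamma$.

Conversely, let $\iota:\Gamma\to G$ be a non-discretisable coarse model geometry. Bounded sets have finite preimage under $\iota$, and $G=\iota(\Gamma)B_0$ for some bounded set $B_0$. Take $G_0,L,V,f$ as in Lemma 2.4. Set $\Gamma_0=\iota^{-1}(G_0)$, and write $f(\gamma)$ for $f(\iota\gamma)$.

By (2.1), Lemma 2.4 and Theorem 2.3(3), the following hold.

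(a) For each compact $C\subseteq L$, the sets $\{\gamma\in\Gamma_0:f(\gamma)\in lC\}$, for $l\in L$, have uniformly bounded diameter in $\Gamma$.

(b) There is a compact $W\subseteq L$ such that $f(\Gamma_0)$ meets $lW$ for every $l\in L$.

**Part 1: A nilpotent subgroup.** Let
$$Y_R=\{\gamma\in\Gamma_0:f(\gamma)\in V_RW\},\qquad \Lambda=\bigcup_RY_R.$$

The ball $V_R$ is covered by $O((1+R)^n)$ translates of $V_1$. By (a), for every compact $C$ there are only $O((1+R)^n)$ elements $\gamma\in\Gamma_0$ with $f(\gamma)\in V_RC$.

On the other hand, $vW$ and $v'W$ are disjoint when $v,v'\in V$ are far enough apart. By (b), $|Y_R|\ge c(1+R)^n$ for some $c>0$.

Since $f(Y_RY_R)\subseteq V_{2R}QW^2$, the ratios $|Y_RY_R|/|Y_R|$ are bounded.

Applying (a) and (b) along straight segments in $V$ shows that $\Lambda$ is coarsely connected. They also show that $\Lambda$ absorbs $\{\gamma\in\Gamma_0:f(\gamma)\in VC\}$ for every compact $C$. By Lemma 3.2, a single finitely generated torsion-free nilpotent subgroup $P_0$ absorbs all these sets.

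**Part 2: A homomorphism on $G$.** The map $f$ induces a homomorphism $\bar f:G_0\to L/V$. Let $t_1=1,t_2,\dots,t_m$ represent the left cosets of $G_0$ in $G$. For $g\in G$, write $gt_i=t_{\sigma_g(i)}k_i(g)$ with $k_i(g)\in G_0$.

The permutation $\sigma_g$ and the elements $\bar f(k_i(g))$ define the induced homomorphism
$$\rho:G\to (L/V)\wr S_m .$$
By Lemma 2.4, $\rho$ sends bounded sets to relatively compact sets.

For a compact subset $C$ of the target, put
$$\Lambda_C=\{\gamma\in\Gamma:\rho\iota(\gamma)\in C\}.$$
The family of all $\Lambda_C$ is closed under conjugation by $\Gamma$.

Write $\Gamma=\Gamma_0F$ with $F$ finite. If $\gamma_0a\in\Lambda_C$ with $\gamma_0\in\Gamma_0$ and $a\in F$, then $\rho\iota(\gamma_0)$ lies in a compact set depending only on $C$. Since $k_1(g)=g$ for $g\in G_0$, the same is true of $\bar f(\iota\gamma_0)$. By Part 1, $P_0$ absorbs every $\Lambda_C$.

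**Part 3: The two cases.** If some $\Lambda_C$ is infinite, Lemma 3.3 gives an infinite commensurated free abelian subgroup of finite rank. So $\Gamma$ has continuous symmetry.

Otherwise every $\Lambda_C$ is finite. Let $M$ be the closure of $\rho(G)$. Suppose $\rho(B)$ is relatively compact. Writing the elements of $B$ as $\iota(\gamma)b$ with $b\in B_0$, only finitely many $\gamma$ occur, so $B$ is bounded. Thus $M$ is a topological completion, and $M^\circ$ is non-compact by Proposition 2.2.

The map $\rho\iota$ has finite kernel and discrete image. The set $\rho\iota(\Gamma)\overline{\rho(B_0)}$ is closed and contains $\rho(G)$, so it equals $M$. Hence $\Gamma$ maps with finite kernel onto a uniform lattice in $M$, and again has continuous symmetry. ∎

## 5. $\ell^p$-cohomology and bounded displacement

Let $H$ be an infinite vertex-transitive graph. Fix $1<p,q<\infty$ with $1/p+1/q=1$. Let $H^k_r$ be the set of tuples $\sigma=(\sigma_0,\dots,\sigma_k)$ of vertices with diameter at most $r$.

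- An *$\ell^p$-cochain* is a function $\omega:H^{k+1}\to\mathbb R$ that is $p$-summable on $H^k_r$ for every $r$.
- An *$\ell^q$-chain* is a $q$-summable function $c$ supported on some $H^k_r$.

The usual operators $\delta$ and $\partial$ are adjoint for the absolutely convergent pairing $\langle\omega,c\rangle=\sum_\sigma\omega(\sigma)c(\sigma)$. The cochains compute the coarse $\ell^p$-cohomology of $H$ [6, 19].

**Definition 5.1.** The graph $H$ is *essential* if, for some $k$ and $p$, there are an $\ell^p$-cocycle $\omega$ and an $\ell^q$-cycle $c$ of degree $k$ with $\langle\omega,c\rangle=1$.

The chains form the dual of the Fréchet space of cochains. By the Hahn–Banach theorem, this definition says exactly that the reduced cohomology is non-zero. Since $H$ is infinite, necessarily $k\ge1$.

**Lemma 5.2.** *If $u:H\to H$ is at finite distance from the identity, then $\langle u^*\omega,c\rangle=\langle\omega,c\rangle$ for every $\ell^p$-cocycle $\omega$ and $\ell^q$-cycle $c$ of degree $k\geq 1$.*

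*Proof.* The prism formula gives $u^*\omega-\omega=\delta\beta$, where
$$\beta(h_0,\dots,h_{k-1})=\sum_{i=0}^{k-1}(-1)^i\,\omega(h_0,\dots,h_i,uh_i,\dots,uh_{k-1}).$$
Each summand is obtained from $\omega$ using a map from $H^{k-1}_r$ to some $H^k_{r'}$ that preserves the first vertex. Such a map has bounded multiplicity, so $\beta$ is an $\ell^p$-cochain. Therefore $\langle\delta\beta,c\rangle=\langle\beta,\partial c\rangle=0$. ∎

Give $N\times H$ the sum metric, and let $\pi$ be the projection to $H$. The following estimate is the main step in Theorem C.

**Proposition 5.3.** *Let $N$ be a finitely generated nilpotent group and let $H$ be essential. For all $K,A$ there is a $D_0$ with the following property. If $g$ is a $(K,A)$-quasi-isometry of $N\times H$ and*
$$D=\sup_z d(\pi g(z),\pi(z))$$
*is finite, then $D\le D_0$.*

*Proof.* Distances are integers, so the supremum is attained at some point $(s_0,h_0)$.

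Fix $\omega$ and $c$ as in Definition 5.1, with $c$ supported on $H^k_r$, and fix a base vertex of $H$. Translate $\omega$ and $c$ by an automorphism taking the base vertex to $h_0$. Define
$$a(h)=\sum_{\sigma_0=h}|c(\sigma)|,\qquad b(h)=\max\{|\omega(\sigma)|:\sigma\in H^k_{Kr+A},\ \sigma_0=h\}.$$
Then $a\in\ell^q(H)$ and $b\in\ell^p(H)$. Their norms, and their rates of decay away from $h_0$, do not depend on $g$.

For $s\in N$, set $g_s(h)=\pi g(s,h)$. This map is within $D$ of the identity, and it sends $H^k_r$ into $H^k_{Kr+A}$. Lemma 5.2 gives
$$1=\langle g_s^*\omega,c\rangle\le\sum_h a(h)\,b(g_sh).$$

Put $R=D/2K$, and let $F$ be the ball of radius $R$ about $s_0$ in $N$. Averaging over $F$ gives
$$1\le\sum_h a(h)\,\bar b(h),\qquad\text{where }\ \bar b(h)=\frac1{|F|}\sum_{s\in F}b(g_sh). \tag{5.1}$$

We claim that $\|\bar b\|_p$ is bounded independently of $g$. For $h'\in H$, let
$$E(h')=\{(s,h)\in F\times H:g_sh=h'\}.$$
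This set lies in $F\times B(h',D)$, so its diameter is at most $2R+2D=(2+4K)R$. Hence $g$ maps it into a subset of $N\times\{h'\}$ of diameter at most $K(2+4K)R+A$.

The multiplicity of $g$ is bounded in terms of $K$ and $A$. Balls of radius $t$ in $N$ have cardinality comparable to $(1+t)^d$, for a fixed $d$. It follows that
$$|E(h')|\le M|F|,$$
where $M$ depends only on $K$, $A$, $N$ and $H$. By Jensen's inequality,
$$\|\bar b\|_p^p\le\frac1{|F|}\sum_{h'}|E(h')|\,b(h')^p\le M\|b\|_p^p,$$
which proves the claim.

Choose $t$, independently of $g$, so large that the $\ell^q$-norm of $a$ outside $B(h_0,t)$ is at most $(2M^{1/p}\|b\|_p)^{-1}$. By Hölder's inequality, vertices outside this ball contribute at most $1/2$ to (5.1).

For $s\in F$ and $h\in B(h_0,t)$, we have
$$d(g_sh,h_0)\ge D-K(R+t)-A=D/2-Kt-A.$$
So (5.1) yields
$$\frac12\le\Big(\sum_{h\in B(h_0,t)}a(h)\Big)\cdot\sup\{b(h'):d(h',h_0)\ge D/2-Kt-A\}.$$
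The first factor does not depend on $g$. The second tends to zero as $D\to\infty$, because $b\in\ell^p$. This bounds $D$. ∎

Taking $N$ trivial shows that essential graphs are tame in the sense of [15]. The existence theorem for completions on tame spaces [15, §4.4] then gives the following.

**Corollary 5.4.** *Every cobounded quasi-action on an essential vertex-transitive graph has a topological completion.*

## 6. Applications to groups quasi-isometric to products

*Proof of Theorem C.* Let $f:N\times H\to N'\times H'$ be a $(K,A)$-quasi-isometry with coarse inverse $\hat f$. Let $\varphi$ be the composition of $f$ with the projection to $H'$.

For $z\in N$, the map $l_z(s,h)=(zs,h)$ is an isometry. The maps $fl_z\hat f$ are therefore quasi-isometries with constants independent of $z$. Proposition 5.3 provides a $D$, depending only on $K$, $A$ and the spaces, such that
$$\sup_x d(\varphi(l_zx),\varphi(x))\quad\text{is either infinite or at most }D. \tag{6.1}$$

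Let $1=Z_0\le Z_1\le\dots\le Z_j=N$ be the upper central series. We show by induction on $i$ that the supremum in (6.1) is at most $D$ for all $z\in Z_i$. The case $i=0$ is trivial.

Let $z\in Z_{i+1}$ and $s\in N$. Then $zs=wsz$ for some $w\in Z_i$. By the inductive hypothesis, $\varphi(zs,h)$ is within $D$ of $\varphi(sz,h)$. The latter is within $K|z|+A$ of $\varphi(s,h)$. So the supremum for $z$ is finite, and hence at most $D$ by (6.1).

It follows that $\varphi(N\times\{h\})$ has diameter at most $D$ for every $h$. This is the first assertion.

The same conclusion holds for $\hat f$. Thus $f$ and $\hat f$ induce coarsely Lipschitz, coarsely inverse maps between $H$ and $H'$, and between corresponding fibres. This proves the second assertion. ∎

*Proof of Theorem D.* Let $f:\Gamma\to N\times H$ be a quasi-isometry with $f(1)=(1,h_0)$, and put $\varphi=\pi f$.

Left translations of $\Gamma$ become uniform quasi-isometries of $N\times H$ under $f$. By Theorem C, there is a $K'$ such that
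$$d(\varphi(\gamma x),\varphi(\gamma y))\le K'd(\varphi(x),\varphi(y))+K'\qquad\text{for all }\gamma,x,y\in\Gamma. \tag{6.2}$$

Let $\Lambda_r=\varphi^{-1}(B(h_0,r))$. Choose $r_0$ such that $f(\Gamma)$ is $r_0$-dense, and set $\Lambda=\Lambda_{r_0}$.

Then $f(\Lambda)$ is at finite Hausdorff distance from $N\times\{h_0\}$. So $\Lambda$ is infinite, is coarsely connected, and absorbs every $\Lambda_r$. Moreover, for each $r\ge r_0$, the cardinality $|\Lambda_r\cap B(1,R)|$ is comparable to $(1+R)^d$, where $d$ is the growth degree of $N$.

By (6.2), $\Lambda\Lambda\subseteq\Lambda_{r_1}$ for some $r_1$. The sets $Y_R=\Lambda\cap B(1,R)$ therefore satisfy
$$|Y_RY_R|\le|\Lambda_{r_1}\cap B(1,2R)|\le C|Y_R|.$$
By Lemma 3.2, $\Lambda$ is absorbed by a finitely generated torsion-free nilpotent subgroup.

Again by (6.2), each translate $\gamma^{-1}\Lambda$ lies in some $\Lambda_r$. Hence $\Lambda$ absorbs all its conjugates. Lemma 3.3, applied to the family $\{\Lambda\}$, gives an infinite commensurated nilpotent subgroup $P$ that absorbs $\Lambda$. Its centre is an infinite commensurated free abelian subgroup of finite rank, so $\Gamma$ has continuous symmetry.

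Finally, (6.2) shows that $\Gamma$ has a cobounded quasi-action on $H$ in which $\gamma\cdot\varphi(x)$ is uniformly close to $\varphi(\gamma x)$. Its bounded sets are the subsets of the $\Lambda_r$.

Suppose $H$ is discretisable, and let $\Sigma$ be a coarse stabiliser of this quasi-action. Since $\Sigma$ is bounded, $\Lambda$ absorbs $\Sigma$. Since $\Lambda^{-1}$ is bounded, $\Sigma$ absorbs $\Lambda$. In particular $P$ absorbs $\Sigma$, so $P\cap\Sigma$ has finite index in $\Sigma$.

Replace $P$ by $P\cap\Sigma$. This subgroup is finitely generated, nilpotent, commensurated, and at finite Hausdorff distance from $\Lambda$. Thus $f$ induces a coarse equivalence, and hence a quasi-isometry, from $P$ to $N$. By Proposition 2.2, $\Gamma/P$ is quasi-isometric to $H$. ∎
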